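\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\budget}{\mathsf{budget}}

\title{Bulk at no extra charge: deterministic online buy-at-bulk\\ on node-weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borst and Venzin gave a deterministic $O(\log|T|\log\bar n)$-competitive algorithm for online rent-or-buy Steiner forest, where $T$ is the set of pairs that may arrive and $\bar n$ is the number of weighted vertices. We extend their guarantee to \emph{multicommodity buy-at-bulk}. On $n$-node graphs, we give deterministic, polynomial-time algorithms with the following competitive ratios:
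\begin{itemize}
\item $O(\log(|T|\Gamma)\log\bar n)$ when the edges are rent-or-buy, every weighted vertex has its own subadditive cost function, and all economies of scale occur at loads within a factor $\Gamma$ of each other. The theorem of Borst and Venzin is the case $\Gamma=1$.
\item $O(\log^2 n)$ for \emph{uniform} buy-at-bulk with node- and edge-weights, for every concave cost function and arbitrary demands.
\item $O(\log n\log(n+D))$ for \emph{non-uniform} buy-at-bulk with total demand $D$.
\end{itemize}
Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, the second ratio is optimal for polynomial-time algorithms, and so is the third for polynomially bounded $D$. Earlier polylogarithmic ratios for node-weighted buy-at-bulk needed randomization and quasi-polynomial time. The main new ingredient is a charging scheme in which an online set \emph{multicover} pays for all length scales at once.
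\end{abstract}

\section{Introduction}

In \emph{buy-at-bulk} network design, traffic is routed through a graph in which capacity gets cheaper as more of it is installed. Every vertex and every edge $a$ of an undirected graph $G=(V,E)$ has a nondecreasing, subadditive cost function $f_a$ with $f_a(0)=0$. Concave functions are the main example. In the \emph{online} problem, requests $(s,t,d)$ arrive one at a time, and $d$ units of demand must be sent, irrevocably, along an $s$--$t$ path. The total cost is $\sum_a f_a(x_a)$, where the \emph{load} $x_a$ is the demand passing through $a$. The competitive ratio compares this cost with that of the best routing in hindsight.

An instance is \emph{uniform} if $f_a=c_a\cdot f$ for a single function $f$. The choice $f(x)=\min\{x,1\}$ gives Steiner forest, and $f(x)=\min\{x,M\}$ gives \emph{rent-or-buy}. With weights on the vertices, Steiner forest already contains online set cover. Hence no deterministic algorithm has ratio $o(\log^2n/\log\log n)$~\cite{AAABN}, and no polynomial-time algorithm has ratio $o(\log^2 n)$ unless $\mathsf{NP}\subseteq\mathsf{BPP}$~\cite{Korman}. Both bounds hold with polynomially many requests of unit demand.

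For these two special cases, the latter bound has been matched. Following~\cite{NPS,HLP}, Borst, Eli\'a\v{s} and Venzin~\cite{BEV} obtained a deterministic ratio of $O(\log^2n)$ for node-weighted Steiner forest. Borst and Venzin~\cite{BV} extended it to rent-or-buy and refined it to $O(\log|T|\log\bar n)$. Here $T\subseteq V\times V$ is a known set containing all requested pairs, and at most $\bar n$ vertices have nonzero cost.

Much less was known for other cost functions. To our knowledge, the only approach to online node-weighted buy-at-bulk is that of Chakrabarty, Ene, Krishnaswamy and Panigrahi~\cite{CEKP}, sharpened in~\cite{NS}. It is randomized. For $k$ unit demands, it gives a polylogarithmic ratio in quasi-polynomial time, or a ratio of $k^{\varepsilon}\,\mathrm{polylog}(n)$ in time $n^{O(1/\varepsilon)}$. General demands cost a further logarithmic factor. We show that the set cover bound can be matched for buy-at-bulk as well; see Table~\ref{tab}.

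\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ll}
 & earlier work & this paper\\\hline
Steiner forest, rent-or-buy & $O(\log|T|\log\bar n)$ \cite{BV} & $O(\log|T|\log\bar n)$\\
uniform buy-at-bulk & polylogarithmic$^{\dagger}$ \cite{CEKP} & $O(\log|T|\log n)$\\
non-uniform buy-at-bulk & polylogarithmic$^{\dagger}$ \cite{CEKP} & $O(\log n\log(n+D))$
\end{tabular}
\caption{Competitive ratios on node-weighted graphs, where $D$ is the total demand. Entries marked $\dagger$ are randomized and take quasi-polynomial time. The others are deterministic and take polynomial time.}\label{tab}
\end{table}

\subsection{Our results}

Our first result keeps the edges of~\cite{BV} and lets every weighted vertex have its own cost function. We write $\log x$ for $\log_2\max\{x,2\}$.

\begin{theorem}\label{thm:main}
Let $M_1\le M\le M_2$ be positive integers and $\Gamma:=M_2/M_1$. Suppose that every edge $e$ costs $c_e\min\{x,M\}$, that at most $\bar n$ vertices have a nonzero cost function, and that each of these functions is linear up to load $M_1$ and constant from load $M_2$ on. Then online buy-at-bulk has a deterministic, polynomial-time, $O(\log(|T|\Gamma)\log\bar n)$-competitive algorithm.
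\end{theorem}

For $\Gamma=1$ this is the main theorem of~\cite{BV}. The ratio stays the same for all $\Gamma\le\mathrm{poly}(|T|)$, whatever the functions do between $M_1$ and $M_2$. For example, every vertex may have its own ratio of buying cost to renting cost.

For uniform costs, no restriction on the function or on the demands is needed.

\begin{theorem}\label{thm:uniform}
Online uniform buy-at-bulk with node- and edge-weights has a deterministic, polynomial-time algorithm with competitive ratio $O(\log|T|\log n)\le O(\log^2n)$. The hidden constant does not depend on the cost function.
\end{theorem}

Finally, the cost functions of all vertices and edges may be unrelated.

\begin{theorem}\label{thm:nonuniform}
Online non-uniform buy-at-bulk with costs on vertices and edges has a deterministic, polynomial-time, $O(\log n\log(n+D))$-competitive algorithm. The total demand $D$ need not be known in advance.
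\end{theorem}

By the lower bounds above, the ratio $O(\log^2n)$ is best possible in polynomial time unless $\mathsf{NP}\subseteq\mathsf{BPP}$. Unconditionally, it is within a factor $O(\log\log n)$ of the best deterministic ratio. This applies to Theorem~\ref{thm:uniform}, and to Theorem~\ref{thm:nonuniform} for $D\le\mathrm{poly}(n)$. We do not know whether $O(\log^2n)$ is achievable for non-uniform costs with superpolynomial demand.

\subsection{Our techniques}

As is standard~\cite{CHKS}, we replace each cost function by a few \emph{cables}, each with a one-time price and a per-unit length. A request tries length bounds $L$ in increasing order. For each $L$, it wants its endpoints to be close to a \emph{center} at every price scale. The centers are then joined through greedy spanners~\cite{ADDJS}, a use of girth that goes back to~\cite{AAB} in online network design. While a center is missing, the request makes payments, up to a budget proportional to $L$. If the optimal path leaves the neighborhood of the endpoint through many cheap cables, we charge these payments by a witness argument in the style of Umboh~\cite{Umboh}. If it leaves through one expensive cable, we charge them through online set cover, following~\cite{HLP,BEV,BV}.

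The difficulty is that a request needing a short route may arrive after many that accept long ones. We therefore keep separate centers and spanners for each of the $P\approx\log D$ length bounds. In~\cite{BV}, every vertex selected by the set cover algorithm acts as a center. Doing this for every length bound would multiply the ratio by $P$. Instead, we use the fact that the set cover rounding can cover each element $P$ times at an \emph{additive} cost of $O(P)$ in the rounding factor. We open a center at expensive cables only when it can claim $P$ selected copies for itself. The factor $P$ then cancels.

The dependence on $\bar n$ needs a second idea. When there are few weighted vertices, terminals first travel to one of them along a network of edges shared by all length bounds. This network may have to be reconnected whenever a shorter cable is bought. Each reconnection \emph{prepays} towards all nearby cables that are shorter still. If the optimum forces another reconnection, then one of its cables received the prepayment, and we charge that cable.

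\subsection{Related work}

With weights on edges only, Awerbuch and Azar~\cite{AA} treat online uniform buy-at-bulk by random tree embeddings, and~\cite{CEKP} obtain a randomized polylogarithmic ratio for non-uniform costs in polynomial time. For a single sink and uniform costs, Gupta, Ravi, Talwar and Umboh~\cite{GRTU} give a deterministic logarithmic ratio using online spanners.

Offline, non-uniform node-weighted buy-at-bulk with $h$ pairs has an $O(\log^4h)$-approximation~\cite{CHKS}. Gholami and Hajiaghayi~\cite{GH} recently gave an $O(\log^2h/(\log\log h)^2)$-approximation. Their algorithm and ours share a skeleton: separated centers in the style of Berman and Coulston~\cite{BC} at geometric price scales, auxiliary graphs of high girth, and a covering problem for expensive vertices. They round an optimal fractional solution and process the requests in order of length. Neither step is available online.

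\section{Preliminaries}

We fix notation for graphs in Section~\ref{sec:graphs}. Section~\ref{sec:problems} states the result from which our three theorems follow, and Section~\ref{sec:cables} rewrites the problem in terms of cables.

\subsection{Graph theory}\label{sec:graphs}

A \emph{network} is an undirected graph whose vertices, called \emph{cables}, have an integer \emph{price} $b_v\ge0$ and a \emph{length} $\ell_v\ge0$. The price and the length of a walk are the sums over its cables, with multiplicity. An algorithm maintains a set of \emph{bought} cables, initially those of price zero. The \emph{unpaid price} of a walk counts only cables that are not yet bought. Dynamic programming finds a shortest walk of price, or unpaid price, at most $p$ in time polynomial in $p$ and the size of the network.

\begin{lemma}[folklore]\label{lem:girth}
Let $h\ge1$ be an integer. A graph with at most $2^h$ vertices and no cycle of length at most $2h$ has at most twice as many edges as vertices.
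\end{lemma}
\begin{proof}
Otherwise, repeatedly deleting vertices of degree at most two leaves a nonempty graph of minimum degree at least three. In it, the non-backtracking walks with $h$ edges from a fixed vertex have distinct endpoints, and there are more than $2^h$ of them.
\end{proof}

\subsection{Online problems}\label{sec:problems}

The connected graph $G$, the cost functions and $T$ are known in advance. Demands are positive integers. Evaluating a cost function and performing an arithmetic operation each count as one step. We write $\opt$ for the optimal cost, and call a vertex \emph{weighted} if its cost function is nonzero. Our algorithms only choose paths. For rent-or-buy, explicit decisions are obtained by renting an element $M$ times and then buying it, which at most doubles the cost.

For each pair in $T$, we attach two new unweighted leaves to its endpoints by free edges, and move its requests to these leaves. The leaves form the set $U$ of \emph{terminals}, so $|U|=2|T|$. Most of the paper is devoted to the following statement.

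\begin{theorem}\label{thm:core}
Suppose that every edge $e$ costs $c_e\min\{x,M\}$, that at most $\bar n$ vertices are weighted, and that their cost functions are linear up to load $M_1\le M$. Given an upper bound $\hat D\ge M_1$ on the total demand, there is a deterministic, polynomial-time, $O(\alpha)$-competitive algorithm, where
\[
\alpha:=\log(|T|\hat D/M_1)\cdot\log\bar n .
\]
\end{theorem}

\subsection{From cost functions to cables}\label{sec:cables}

We work with a guess of $\opt$, which Appendix~\ref{app:guess} removes by doubling. Let $m:=(\bar n+1)(\lceil\log\bar n\rceil+2)$, and let $Z$ be the least power of two with $Z\ge2(|V|+|E|+m)$. Scale all costs so that the guess equals $Z$. We assume $\opt\le Z$ and aim for cost $O(\alpha Z)$.

Subdivide each edge with $0<Mc_e\le Z$ into $\lceil Mc_e\rceil$ edges of equal weight. This does not change the cost of any routing. The symbol $E$ continues to denote the edges before subdivision. The network $H$ has the following cables, written as (price, length).
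\begin{itemize}
\item Every vertex and edge $a$ of the subdivided graph has the \emph{rental} cable $(0,f_a(1))$.
\item Every edge $e$ of the subdivided graph has the cable $(\lceil Mc_e\rceil,0)$.
\item Every weighted vertex $v$ has a cable $(\beta,\beta/\lambda)$ for each $\beta=Z/2^j$ with $0\le j\le\lceil\log\bar n\rceil$ and $\beta\ge f_v(1)$. Here $\lambda$ is the largest integer at most $\hat D$ with $f_v(\lambda)\le\beta$.
\end{itemize}
Each cable of a vertex is adjacent to each cable of an incident edge. We identify a terminal with its only cable, $(0,0)$. Cables of weighted vertices are called \emph{node cables}. There are at most $m$ of them. Every other cable has price at most $1$ or more than $Z$.

\begin{lemma}\label{lem:cables}
\begin{enumerate}
\item[(a)] Suppose each request $(s_i,t_i,d_i)$ is given an $s_i$--$t_i$ walk $W_i$ of bought cables. Projecting the walks to $G$ and shortcutting them gives a routing whose cost is at most the price of all bought cables plus $\sum_id_i\ell(W_i)$.
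\item[(b)] There are $s_i$--$t_i$ paths $P_i^*$ in $H$, of lengths $\ell_i^*$, such that $\sum_id_i\ell_i^*\le3Z$. The set $A^*$ of their cables of positive price has total price at most $4Z$, and each of these cables has price at most $Z$.
\item[(c)] Request $i$ has a path of rental cables of length at most $\ell_i^*+4Z/M_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every cable $(b,\ell)$ of an element $a$ satisfies
\begin{equation}\label{eq:cable}
f_a(x)\le b+\ell x\qquad\text{for all }x.
\end{equation}
For cables of the third kind this follows from $f_v(x)\le\lceil x/\lambda\rceil f_v(\lambda)$, and for the others it is immediate. Splitting the load of each element among its cables and using subadditivity gives (a).

For (b), take an optimal routing with loads $x_a\le\hat D$. Let $E^*\subseteq E$ be the set of edges with load at least $M$. Along these we use the cables of length zero, whose total price is $\lceil Mc_e\rceil\le f_e(x_e)+1$ per edge. Along the other edges we use rental cables. At a weighted vertex with $x_v>0$ we use the cable with the least $\beta\ge f_v(x_v)$. Then $\beta\le2f_v(x_v)+Z/\bar n$. Also $\lambda\ge x_v$, so this cable contributes at most $\beta$ to $\sum_id_i\ell_i^*$. In total, the price is at most $2\opt+|E|+Z\le4Z$, and $\sum_id_i\ell_i^*\le2\opt+Z\le3Z$.

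For (c), linearity and~\eqref{eq:cable} at $x=M_1$ give $f_a(1)\le\ell+b/M_1$. Now replace every cable of $P_i^*$ by the rental cable of its element.
\end{proof}

\section{Online set multicover with payments}

We are given at most $m$ items with prices $1\le b_v\le Z$, a family $\mathcal E$ of $K$ sets of items, and a number $\theta\ge\log(K+1)$. The algorithm places \emph{tokens} on items and never removes them. Item $v$ may hold several tokens. We denote their number by $k_v$, and write $k(e):=\sum_{v\in e}k_v$. In each step, an adversary chooses a set $e\in\mathcal E$ with $k(e)<\theta$ and \emph{pays} an amount $y\in(0,1]$ to it.

The next theorem says that the tokens cost little more than the payments, and that no item can attract payments for long. Its proof adapts the multiplicative update and the potential function of~\cite{AAABN,BN}.

\begin{theorem}\label{thm:tokens}
There is a deterministic algorithm, taking time polynomial in $m$ and $K$ per step, that maintains the following.
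\begin{enumerate}
\item[(i)] If the payments so far total $Y$, then $\sum_vb_vk_v\le9Y+\theta Z$.
\item[(ii)] For every item $v$, the payments to sets containing $v$ total at most $\theta b_v\log(4m+2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We keep fractional values $x_v$, initially zero, and the potential
\[
\Phi:=\sum_{e\in\mathcal E}2^{x(e)-k(e)}+2^{(b\cdot k-3\,b\cdot x)/Z},
\]
initially $K+1$. Suppose that $x_v$ grows by $\varepsilon\le1/2$ and that we put a token on $v$ with probability $2\varepsilon$. In expectation, the term of a set containing $v$ is multiplied by $2^\varepsilon(1-\varepsilon)\le1$. With $\eta:=b_v/Z\le1$, the last term is multiplied in expectation by
\[
2^{-3\varepsilon\eta}\bigl(1+2\varepsilon(2^\eta-1)\bigr)\le 2^{-3\varepsilon\eta}(1+2\varepsilon\eta)\le1 .
\]
So one of the two choices does not increase $\Phi$, and the algorithm makes that choice. Hence $\Phi\le K+1$ throughout, which gives
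\begin{equation}\label{eq:round}
x(e)\le k(e)+\theta\quad\text{for all }e\in\mathcal E,\qquad b\cdot k\le3\,b\cdot x+\theta Z .
\end{equation}

When $y$ is paid to $e$, we increase $x_v$ by $(x_v+\theta/m)\,y/(\theta b_v)$ for every $v\in e$. Before the step, $x(e)<2\theta$ by~\eqref{eq:round}. So each increase is at most $3$, and we carry it out in six equal parts, rounding each as above. The step raises $b\cdot x$ by at most $(x(e)+\theta)y/\theta\le3y$. With~\eqref{eq:round}, this proves (i).

The step multiplies $x_v+\theta/m$ by $1+y/(\theta b_v)$, which lies between $2^{y/(\theta b_v)}$ and $2$. This quantity starts at $\theta/m$ and never exceeds $2(2\theta+\theta/m)$. This proves (ii).
\end{proof}

\section{Buy-at-bulk on node-weighted graphs}\label{sec:main}

This section gives the main algorithm and proves Theorem~\ref{thm:core} when $|U|\le m$. That case suffices for Theorems~\ref{thm:uniform} and~\ref{thm:nonuniform}.

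\subsection{The algorithm}

\paragraph*{Set-up}
Let $\gamma:=\log|T|\log\bar n\le\alpha$. The \emph{classes} are the numbers $L=L_0,2L_0,4L_0,\dots$, where $L_0:=Z/\hat D$. Let $P\le\log(\hat D/M_1)+1$ be the number of classes with $L\le Z/M_1$. Let $r_0$ be the largest power of two at most $Z/\min\{|U|,m\}$. The \emph{scales} are $r=2r_0,4r_0,\dots,4Z$. Their number $S$ is both $O(\log|T|)$ and $O(\log\bar n)$. A \emph{type} is a pair $(r,L)$ of a scale and a class $L\le Z/M_1$.

We fix a \emph{base set} $X$ of at most $\min\{|U|,m\}$ cables. Each request comes with a starting class $L$ and two \emph{access walks}. These are bought walks of length at most $4L$ that lead from its two endpoints to $X$. If $|U|\le m$, we take $X=U$, the starting class $L_0$, and trivial access walks. Section~\ref{sec:few} supplies the access walks in the other case.

\paragraph*{An instance of set multicover}
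For a terminal $u$ and a type $(r,L)$, the ball $B(u,r,L)$ consists of the cables $v$ for which some $u$--$v$ path has length at most $L$ and, not counting $v$, price less than $r$. Its \emph{heavy part} is
\[
B^+(u,r,L):=\{v\in B(u,r,L): r\le b_v\le Z\}.
\]
Since $r\ge2$, it consists of node cables. We run Theorem~\ref{thm:tokens} with the node cables of positive price as items, the heavy parts as the family $\mathcal E$, and $\theta:=P+\log(K+1)$. A cable is bought when it receives its first token. As $K\le|U|SP$, we have $\theta=O(P+\log|T|)$, and so
\begin{equation}\label{eq:params}
SP+\theta\log(4m+2)=O(\alpha).
\end{equation}

\paragraph*{Centers}
Each type has a set $C_{r,L}\subseteq U$ of centers, initially empty, and a counter $w(u,r,L)$ for each terminal, initially zero. We also set $C_{r_0,L}:=X$ and $C_{8Z,L}:=\emptyset$. The following terms refer to a fixed type $(r,L)$.
\begin{itemize}
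\item A terminal is \emph{covered} if a walk of length at most $4L$ and unpaid price at most $6r$ joins it to a center.
\item Two terminals, possibly equal, are \emph{neighbors} if a walk of length at most $2L$ and price at most $3r$ joins them.
\item A terminal $u$ is \emph{ripe} if the counters of its neighbors sum to at least $r$, or if $B^+(u,r,L)$ holds at least $\theta$ tokens.
\end{itemize}

\paragraph*{Description of the algorithm}
Algorithm~\ref{alg:main} tries the classes in increasing order. In each class, it spends a budget on getting both endpoints covered at all scales up to the price $R$ of a direct connection.

\begin{algorithm}[ht]
\caption{Serving a request $(s,t,d)$}\label{alg:main}
\begin{algorithmic}[1]
\For{each class $L$ in increasing order, from the starting class on}
  \If{$L>Z/M_1$} use a shortest path of rental cables and \textbf{stop}. \EndIf
  \State $R\gets$ the least price of an $s$--$t$ path of length at most $L$.
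  \If{$R\le4Z$}
    \State $\budget\gets\gamma dL$.
    \While{$\budget>0$ and some $u\in\{s,t\}$ is not covered at a type $(r,L)$ with $r\le R$}
      \If{$u$ is ripe at $(r,L)$} add $u$ to $C_{r,L}$.
      \Else
        \State $y\gets\min\{1,\budget\}$; subtract $y$ from $\budget$.
        \State Add $y$ to $w(u,r,L)$ and pay $y$ to $B^+(u,r,L)$.\label{line:pay}
      \EndIf
    \EndWhile
    \If{$s$ and $t$ are covered at all types $(r,L)$ with $r\le R$} link them and \textbf{stop}. \EndIf
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\paragraph*{Linking}
Let $\bar r$ be the largest scale at most $R$, or $r_0$ if there is none. In both cases $R<2\bar r$. For $u\in\{s,t\}$, let $z_{r_0}(u)$ be the end of its access walk. For each scale $r\le\bar r$, let $z_r(u)\in C_{r,L}$ be a center covering $u$. Consider the sequence
\[
z_{r_0}(s),\ z_{2r_0}(s),\ \dots,\ z_{\bar r}(s),\ z_{\bar r}(t),\ \dots,\ z_{2r_0}(t),\ z_{r_0}(t).
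\]
Take two consecutive entries $z,z'$, and let $r$ be the smaller of their indices. They are joined by a walk of length at most $9L$ and unpaid price at most $18r$. This walk passes through $s$ or $t$, or, for the middle pair, along the path defining $R$.

We keep an auxiliary graph $F_{r,L}$ on $C_{r,L}\cup C_{2r,L}$, initially without edges. If $z$ and $z'$ are more than $g:=2\lceil\log(2|U|)\rceil$ edges apart in $F_{r,L}$, we buy the walk and add the edge $zz'$. Every edge of $F_{r,L}$ stands for a bought walk of length at most $9L$. So, in either case, $z$ and $z'$ are now joined by a bought walk of length at most $9gL$. Concatenating these walks with the access walks gives the route. Its length is at most $8L+9(2S+1)gL=O(\gamma L)$.

\subsection{The analysis}

Let $Y$ be the total amount paid on Line~\ref{line:pay}, and let $\Sigma:=\sum_{r\ge r_0}\sum_{L\le Z/M_1}r|C_{r,L}|$. The first three claims bound the cost in terms of $Y$ and the tokens. The fourth bounds $Y$.

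\begin{claim}\label{cl:links}
The walks bought during linking cost at most $54\Sigma$.
\end{claim}
\begin{proof}
The graph $F_{r,L}$ has at most $2|U|$ vertices and no cycle of length at most $g$. By Lemma~\ref{lem:girth}, it has at most $2(|C_{r,L}|+|C_{2r,L}|)$ edges. Each of them cost at most $18r$.
\end{proof}

\begin{claim}\label{cl:centers}
$\Sigma\le PZ+Y+2\sum_vb_vk_v$.
\end{claim}
\begin{proof}
The terms with $r=r_0$ sum to $Pr_0|X|\le PZ$. Now fix a type $(r,L)$, and recall that a terminal is not covered at the moment it becomes a center.

Two centers have no common neighbor, since otherwise the later one would have been covered. Hence the number of centers that were ripe because of the counters is at most $\sum_uw(u,r,L)/r$. Over all types, these centers contribute at most $Y$.

Let every other center $z$ claim the cables of $B^+(z,r,L)$ that hold a token when $z$ is created. These cables are bought. If a later center $z'$ of the same type claimed one of them, say $v$, then the walk from $z'$ through $v$ to $z$ would have length at most $2L$ and unpaid price less than $2r$. So $z'$ would have been covered. The claimed sets are therefore disjoint, and each holds at least $\theta$ tokens. Over all types, these centers contribute at most
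\[
\sum_{L}\sum_r\frac r\theta\sum_{v:\,b_v\ge r}k_v\;\le\;\frac{2P}{\theta}\sum_vb_vk_v\;\le\;2\sum_vb_vk_v.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:length}
Let $L_i^0$ be the starting class of request $i$ and $W_i$ its route. Then
$\sum_id_i\ell(W_i)=O\bigl(\gamma\sum_id_iL_i^0+\gamma Z+Y\bigr)$.
\end{claim}
\begin{proof}
Let $L_i$ be the class in which request $i$ stops. A linked route has length $O(\gamma L_i)$. A rented route has length at most $\ell_i^*+4L_i$, by Lemma~\ref{lem:cables}(c).

If $L_i>L_i^0$, the request left class $L_i/2$ for one of two reasons. Either $R>4Z$, which implies $\ell_i^*>L_i/2$, or it spent its whole budget $\gamma d_iL_i/2$. Therefore
\[
\gamma\sum_id_iL_i\le\gamma\sum_id_iL_i^0+2\gamma\sum_id_i\ell_i^*+2Y,
\]
and the claim follows from Lemma~\ref{lem:cables}(b).
\end{proof}

\begin{claim}\label{cl:pay}
$Y=O(\alpha Z)$.
\end{claim}
\begin{proof}
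In the classes $L<\ell_i^*$, request $i$ pays at most $2\gamma d_i\ell_i^*$. These payments total at most $6\gamma Z$.

Consider a payment by request $i$ for an endpoint $u$ and a type $(r,L)$ with $L\ge\ell_i^*$. The path $P_i^*$ has price at least $R\ge r$. Read it from $u$, and take its shortest prefix of price at least $r$. This prefix lies in $B(u,r,L)$. Call the payment \emph{heavy} if the prefix contains a cable of price at least $r$, and \emph{light} otherwise.

A heavy payment goes to a set containing a cable of $A^*$. By Theorem~\ref{thm:tokens}(ii), the heavy payments total at most $4Z\theta\log(4m+2)$.

For the light payments, fix a type $(r,L)$ and a cable $v$ with $b_v<r$. All terminals whose ball contains $v$ are neighbors of each other. The last of them to pay was not ripe when it paid. So their counters sum to less than $r+1\le2r$. On the other hand, the ball of every light payment contains such cables from $A^*$ of total price at least $r$. If $Y_{r,L}$ is the sum of the light payments of this type, double counting gives
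\[
r\,Y_{r,L}\le\sum_{v\in A^*}b_v\cdot2r\le8rZ .
\]
The light payments thus total at most $8SPZ$. Now apply~\eqref{eq:params}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core} for $|U|\le m$]
By Claim~\ref{cl:pay} and Theorem~\ref{thm:tokens}(i), we have $\sum_vb_vk_v=O(\alpha Z)$. This bounds the price of the cables bought through tokens. By Claims~\ref{cl:links} and~\ref{cl:centers}, linking costs $O(\alpha Z)$. Since $\sum_id_iL_0\le Z$, Claim~\ref{cl:length} gives $\sum_id_i\ell(W_i)=O(\alpha Z)$. Lemma~\ref{lem:cables}(a) and Appendix~\ref{app:guess} complete the proof.
\end{proof}

\section{Few weighted vertices}\label{sec:few}

Now assume $m<|U|$, and let $X$ be the set of node cables. Each request first runs a preliminary stage. This stage either serves it, or finds its access walks and passes it to Algorithm~\ref{alg:main}.

\subsection{The algorithm}

\paragraph*{Set-up}
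View each edge $e\in E$ as a segment of \emph{size} $Mc_e$. Let $\rho(u,v)$ be the least size of a $u$--$v$ path with no weighted vertex in its interior. The distance to a node cable is the distance to its vertex. In this section, ``distance'' always means $\rho$. The triangle inequality holds whenever the middle point is not a weighted vertex.

The edges of a path of size $p$ can be rented at length $p/M$. They can also be bought for $p$, after which they have length zero. We ignore the rounding of their prices, which adds at most $|E|\le Z$ overall.

Let $r_1\ge2$ be the largest power of two at most $Z/|U|$. A \emph{radius} is a power of two $r\ge r_1$. Each radius has a set $Q_r\subseteq U$ of \emph{stations} and counters $w(u,r)$, initially zero. Initially $Q_{r_1}=U$, and the other sets are empty. A terminal $u$ is \emph{near} at $r$ if $\rho(u,Q_r)\le4r$. In that case $q_r(u)$ denotes a closest station, with $q_{r_1}(u)=u$. It is \emph{ripe} at $r$ if $r\le2Z$ and the counters $w(\cdot,r)$ of the terminals within distance $2r$ of $u$ sum to at least $r$.

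\paragraph*{Exits}
Let $N(z,p)$ be the set of node cables within distance $p$ of $z$ that are strictly shorter than every bought node cable within that distance. No cable of $N(z,p)$ is bought, so the set holds no token and we may pay to it.

For each radius $r$, every station $z\in Q_r$ has an \emph{account} and possibly an \emph{exit}, which is a bought node cable. The station is \emph{refreshed} when it is created (at the outset, if $r=r_1$) and whenever its account reaches $r$. A refresh has three steps.
\begin{enumerate}
\item Pay $1$ to the current set $N(z,6r)$, and do so $r$ times.
\item Make a shortest bought node cable within distance $6r$ of $z$ the exit, if there is one, and buy a path of size at most $6r$ to it.
\item Reset the account to zero.
\end{enumerate}

\paragraph*{Description of the algorithm}
A request $(s,t,d)$ goes through the classes $L=L_0,2L_0,\dots$ with a budget of $\gamma dL$ in each. If $L>Z/M_1$, it uses a shortest path of rental cables and stops. Otherwise, let $r(L)$ be the least radius that is at least $2ML$. For $u\in\{s,t\}$, let $r_u$ be the least radius $r\ge r(L)$ at which $u$ is currently not near. We call $u$ \emph{ready} in the following two situations:
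\begin{itemize}
\item $r_u=r(L)$, and a bought node cable of length at most $L$ is within distance $r_u$ of $u$;
\item $r_u>r(L)$, and the station $q_{r_u/2}(u)$ has an exit of length at most $L$.
\end{itemize}
We repeatedly apply the first of the following rules that is applicable.
\begin{enumerate}
\item[R1.] If some $u\in\{s,t\}$ is ripe at $r_u$, add it to $Q_{r_u}$.
\item[R2.] If $\rho(s,t)\le\min\{r_s,r_t\}$, serve the request as described below and stop.
\item[R3.] If $s$ and $t$ are ready, build access walks as described below and call Algorithm~\ref{alg:main} with starting class $8L$.
\item[R4.] If the budget is zero, move to the next class.
\item[R5.] Take $y:=\min\{1,\budget\}$ from the budget, and add it to both $w(s,r_s)$ and $w(t,r_t)$. Choose an endpoint $u$ that is not ready. If $r_u=r(L)$, pay $y$ to $N(u,r_u)$. Otherwise add $y$ to the account of $q_{r_u/2}(u)$.
\end{enumerate}

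\paragraph*{Building the walks}
For each radius $r$ we keep an auxiliary forest on $Q_r\cup Q_{2r}$. To \emph{join} two of its vertices at distance at most $12r$, we buy a path of that size and add an edge, unless they are already connected in the forest. Afterwards, a bought walk of length zero connects them.

To \emph{climb}, an endpoint $u$ rents a path to $q_{r(L)}(u)$ and then joins $q_r(u)$ to $q_{2r}(u)$ for $r=r(L),2r(L),\dots$. Either $r(L)=r_1$ and nothing is rented, or $r(L)<4ML$. So climbing has length at most $16L$. Note also that $r_u=r(L)$ implies $r(L)\ne r_1$, and hence $r_u<4ML$.

In R2, let $r:=\min\{r_s,r_t\}$. If $r=r(L)$, we rent an $s$--$t$ path of length at most $4L$. Otherwise both endpoints climb to radius $r/2$, and we join their two stations, which are within distance $5r\le12(r/2)$. The route has length at most $32L$.

In R3, an endpoint with $r_u=r(L)$ rents a path to its bought cable. Any other endpoint climbs to radius $r_u/2$ and continues to the exit. The access walks have length at most $17L\le4\cdot8L$, as required.

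\paragraph*{Size of the set system}
Both stages share one instance of Theorem~\ref{thm:tokens}. We add to $\mathcal E$ all sets $\{v\in X:b_v>0,\ \rho(z,v)\le p,\ \ell_v<\pi\}$ with $z\in U$ and $\pi\in[0,\infty]$, where $p$ is some $r(L)$ or is $6r$ for a radius $r\le2Z$. These include every set $N(z,p)$ to which we pay. Their number is $O(|U|\,m\,(P+\log|U|))$. Since $m<|U|$, the bound~\eqref{eq:params} remains valid.

\subsection{The analysis}

Let $Y'$ be the total amount taken from budgets in R5, and let $L_i'$ be the class in which request $i$ leaves this stage. A request moves to the next class only after spending its budget, so
\begin{equation}\label{eq:start}
\gamma\sum_id_iL_i'\le\gamma Z+2Y'.
\end{equation}

\begin{claim}\label{cl:stations}
The paths bought in this stage cost $O(Z+Y')$, and its payments to sets of $\mathcal E$ total $O(Z+Y')$.
\end{claim}
\begin{proof}
Stations of the same radius $r>r_1$ are more than $4r$ apart. So disjoint sets of counters made them ripe, and $r|Q_r|\le\sum_uw(u,r)$. Together with $r_1|U|\le Z$, this gives $\sum_rr|Q_r|\le Z+2Y'$. The forests cost at most $\sum_r12r(|Q_r|+|Q_{2r}|)=O(Z+Y')$.

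A refresh at radius $r$ pays $r$ and buys a path for at most $6r$. It is caused either by a new station or by deposits of at least $r$. Hence the radii of all refreshes sum to at most $Z+3Y'$.
\end{proof}

\begin{claim}\label{cl:prepay}
$Y'=O(\alpha Z)$.
\end{claim}
\begin{proof}
As before, the classes $L<\ell_i^*$ account for at most $6\gamma Z$. Consider an application of R5 by request $i$ in a class $L\ge\ell_i^*$. Call it \emph{light} if, for some $u'\in\{s,t\}$, the path $P_i^*$ read from $u'$ begins with a segment of size $r_{u'}$ that has no weighted vertex in its interior. Assign it to such a radius $r_{u'}$. Otherwise call it \emph{heavy}.

\emph{Light steps.} Fix a radius $r$, and recall the set $E^*$ from Lemma~\ref{lem:cables}, whose total size is at most $Z$. In a light step, the part of the segment outside $E^*$ is rented by $P_i^*$, so it has size at most $M\ell_i^*\le r/2$. Thus at least $r/2$ of the segment lies in $E^*$, and in particular $r\le2Z$.

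Take a point in the interior of an edge of $E^*$. The terminals within distance $r$ of it are within distance $2r$ of each other. The last of them to have its counter at $r$ raised was not ripe, since R1 did not apply. So their counters sum to less than $r+2\le2r$. Integrating over $E^*$, the light steps of radius $r$ spend at most $2rZ/(r/2)=4Z$. There are $O(\log|T|)$ radii up to $2Z$.

\emph{Heavy steps.} Since R2 did not apply, $\rho(s,t)>\min\{r_s,r_t\}$. So $P_i^*$ contains a node cable, as otherwise the step would be light. Let $u$ be the endpoint chosen in R5, and let $v$ be the first node cable on $P_i^*$ from $u$. Then $\rho(u,v)<r_u$ and $\ell_v\le L$.

If $r_u=r(L)$, then $v\in N(u,r_u)$ because $u$ is not ready. So $v\in A^*$, and the step pays to a set containing $v$.

Otherwise, the step deposits into the account of $z:=q_r(u)$, where $r=r_u/2$, and $\rho(z,v)\le4r+2r=6r$. As $u$ is not ready, $z$ has no exit of length at most $\ell_v$. So at the end of the latest refresh of $z$, every bought node cable within distance $6r$ was longer than $v$. It follows that $v\in A^*$, and that all $r$ payments of that refresh went to sets containing $v$. Until the next refresh, the account receives less than $r+1\le2r$.

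Hence the heavy steps spend at most twice the amount paid to sets that meet $A^*$. By Theorem~\ref{thm:tokens}(ii), this is at most $8Z\theta\log(4m+2)=O(\alpha Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core} for $m<|U|$]
Claims~\ref{cl:links}--\ref{cl:pay} hold, with the same proofs, for the requests passed to Algorithm~\ref{alg:main}. By Claims~\ref{cl:pay}--\ref{cl:prepay}, all payments to sets of $\mathcal E$ total $O(\alpha Z)$. So the tokens cost $O(\alpha Z)$. By Claims~\ref{cl:links}, \ref{cl:centers} and~\ref{cl:stations}, so do all other purchases.

A request served in the preliminary stage has a route of length at most $\ell_i^*+32L_i'$. Every other request has starting class $8L_i'$. By~\eqref{eq:start} and Claim~\ref{cl:length}, we get $\sum_id_i\ell(W_i)=O(\alpha Z)$. We conclude by Lemma~\ref{lem:cables}(a) and Appendix~\ref{app:guess}.
\end{proof}

\section{From bounded to arbitrary demands}

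To derive our theorems, we first bundle the requests of each pair. Suppose all cost functions are constant from load $M_2$ on, where $M_2=\infty$ is allowed. Let $x$ be the total demand of a pair so far, including the current request. At the first request of the pair, and whenever $x$ exceeds the demand of its latest \emph{reservation}, we issue a new reservation. This is a virtual request for the pair with demand $\min\{2^{\lceil\log_2x\rceil},M_2\}$. After a reservation of demand $M_2$, no further one is issued. Every real request follows the path of the latest reservation of its pair.

\begin{lemma}\label{lem:reserve}
The real routing costs at most as much as the routing of the reservations. The reservations have an optimum of at most $5\opt$, and those of one pair have total demand at most $3M_2$.
\end{lemma}
\begin{proof}
A reservation carries at most its own demand in real traffic, unless that demand is $M_2$. In the latter case, further traffic on its path is free. This proves the first statement. Summing a geometric series, the reservations of a pair total at most $3M_2$ and at most four times its real demand.

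Let $x_a$ be the loads of an optimal routing, and give each used element the weight $f_a(x_a)/x_a$. By subadditivity, $f_a(y)\le f_a(x_a)+yf_a(x_a)/x_a$ for all $y$. Send all reservations of a pair along the lightest path that the optimum uses for it. This costs at most $\opt+4\opt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:core} to the reservations, with $\hat D=3|T|M_2$.
\end{proof}

For the other two theorems, we move the cost of each edge to a new vertex subdividing it. All edges are then free, so we may take $M=M_1=1$ and $\bar n=2n^2$. In particular, $|U|\le m$. We also use the fact that, by subadditivity, a union of routings costs at most the sum of their costs.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Normalize $f(1)=1$, and pass to reservations with $M_2=\infty$. Their demands are powers of two, distinct for each pair. Let $\tau:=2^{\lceil\log|T|\rceil}$. \emph{Band} $i$ consists of the reservations with demand in $[\tau^i,\tau^{i+1})$. Bands $0,\dots,i$ together have demand less than $\tau^{i+2}$. Put $j(i):=\lfloor\log_2f(\tau^i)\rfloor$. Call band $i$ \emph{flat} if $j(i+2)=j(i)$, and \emph{steep} otherwise. We form the following groups and serve each one separately.
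\begin{itemize}
\item Each steep band $i$ is a group. Measured in units of $\tau^i$, its demands are integers that total at most $\tau^2$. We apply Theorem~\ref{thm:core} with the function $x\mapsto f(\tau^ix)$ and $\hat D=\tau^2$.
\item For each $j$, the flat bands with $j(i)=j$ form one group. Every nonzero load $x$ caused by this group has $2^j\le f(x)<2^{j+1}$. Up to a factor two, this is a Steiner forest instance, and we apply Theorem~\ref{thm:main} with $\Gamma=1$.
\end{itemize}
Every group is served with ratio $O(\log|T|\log n)$. It remains to bound the sum of the optima of the groups. Take an optimal routing of all reservations and an element with load $x$, of which $x_h$ comes from group $h$. We show that $\sum_hf(x_h)\le14f(x)$.

A flat group with index $j$ and positive load has $2^j\le f(x)$ and contributes less than $2^{j+1}$. So the flat groups contribute at most $4f(x)$.

Let $i_1<\dots<i_q$ be the steep bands with positive load. We have $j(i_{p+2})\ge j(i_p+2)>j(i_p)$, so each value of $j$ occurs at most twice among them. Since $2^{j(i_p)}\le f(x)$, it follows that $\sum_pf(\tau^{i_p})\le8f(x)$. For $p\le q-2$, band $i_p$ contributes at most $f(\tau^{i_p+2})\le f(\tau^{i_{p+2}})$. The last two bands contribute at most $f(x)$ each. So the steep bands contribute at most $10f(x)$, and Lemma~\ref{lem:reserve} finishes the proof.
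\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonuniform}]
Assume $n\ge2$, and run Theorem~\ref{thm:core} with $T=V\times V$ and $\hat D=n$. When a request makes the total demand exceed $\hat D$, square $\hat D$ until it is large enough, and start a new run with that request. The run with $\hat D=n^{2^j}$ costs $O(2^j\log^2n)\cdot\opt$. The last value of $\hat D$ is at most $\max\{n,D^2\}$. So these costs sum to $O(\log n\log(n+D))\cdot\opt$.
\end{proof}

\appendix
\section{Guessing the optimum}\label{app:guess}

Sections~\ref{sec:main} and~\ref{sec:few} give an absolute constant $c$ such that, if $\opt\le Z$, neither the cost in $H$ nor $Y+Y'$ ever exceeds $c\alpha Z$.

As long as requests can be served at cost zero, we serve them so. The first guess is the optimal cost of the first other request on its own, which is a shortest-path computation. Whenever the cost or $Y+Y'$ is about to exceed $c\alpha Z$, we double the guess and start a new phase with empty data structures. The current request, which has not been routed yet, is the first request of the new phase.

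The requests of a phase have an optimum of at most $\opt$. So, in the original units, no guess exceeds $2\opt$. The cost bounds of the phases form a geometric series, and by subadditivity the total cost is $O(\alpha)\cdot\opt$.

The number of phases is polynomial in the encoding length of the costs and demands. Within a phase, $Z$ and the size of $H$ are polynomial in the size of $G$, and $\mathcal E$ has polynomial size. Every test concerns walks of price, or unpaid price, $O(Z)$, or is an ordinary shortest-path computation. There are $O(\alpha Z)$ payment steps with $y=1$. Each request makes at most one smaller step per class and stage. Finally, each terminal becomes a center or a station at most once per type or radius. Hence the algorithm runs in polynomial time.

\end{document}
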